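# Sharp converse bounds for entropy-constrained quantization in high dimension and in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch and Vazquez-Vilar bounded from below the high-resolution excess rate $\mathsf R_{r,d}$ of entropy-constrained quantization in dimension $d$ under $r$th-power distortion. For the Euclidean norm, their bound is $\frac12\log(2\pi d/r)-1+o(1)$. We prove that the true value is $\frac12\log(2\pi d/r)-\gamma+O_r(\log^2d/d)$, where $\gamma$ is Euler's constant. This closes the asymptotic gap to Zador's random-coding bound, also for fixed-rate quantizers. We determine $\mathsf R_{r,2}$ exactly for $1\le r\le4$, and we show that their inequality is strict for every $d\ge2$ and $r>0$. The hypotheses on the source are unchanged.

## 1. Introduction

We write $|\cdot|$ for the Euclidean norm and for volume, $V_d$ for the volume of the unit ball, and $a=d/r$. Logarithms are natural. As in [1], the source $X\in\mathbb R^d$ has a density $f$, and $h(X)$ and $H(\lfloor X\rfloor)$ are finite. Let

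$$R_{r,d}(D)=\inf\{H(q(X)):\ \mathbb E|X-q(X)|^r\le D\},\qquad \mathsf R_{r,d}=\liminf_{D\downarrow0}\{R_{r,d}(D)-R(D)\}.$$

Here $q$ ranges over Borel maps with countable range, and $R(D)$ is the rate-distortion function. The Shannon lower bound is asymptotically tight for these sources [2]. Hence

$$\mathsf R_{r,d}=\log\Gamma(1+a)+a-a\log a+\beta_{r,d},\tag{1}$$

where

$$\beta_{r,d}=\liminf_{D\downarrow0}\{R_{r,d}(D)-h(X)+a\log D+\log V_d\}.$$

All bounds below hold for every such source. The upper bounds also hold with $\limsup$.

### Previous results

The main theorem of Koch and Vazquez-Vilar [1] is the sphere bound

$$\beta_{r,d}\ge-a\log(1+1/a)=-1+O(1/a).\tag{2}$$

It is tight for $d=1$.

Let $C_{r,d}=\lim_{N\to\infty}N^{1/a}D_N$ be the fixed-rate quantization constant, where $D_N$ is the least distortion of an $N$-point quantizer for the uniform law on the unit cube. Zador's random-coding bound is $C_{r,d}\le\Gamma(1+1/a)V_d^{-1/a}$ [3, 4]. With Lemma 4 below, it gives

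$$\beta_{r,d}\le\log V_d+a\log C_{r,d}\le a\log\Gamma(1+1/a)=-\gamma+O(1/a).\tag{3}$$

I know of no improvement of (2) for general entropy-constrained quantizers. For more restricted problems the following is known.

- For fixed rate and $r=2$, Conway and Sloane [5] conjectured a stronger lower bound on the normalized second moment. Ordentlich [6] showed that it is within $O(\log^2d/d^2)$ of Zador's upper bound, and that lattices attain Zador's bound up to an exponentially small error.
- Ajjanagadde [7, Theorem 10], as reported in [8], improved the fixed-rate sphere bound in large dimensions. Liu [8] improved it for lattices in every dimension $d\ge2$.
- In the plane, hexagons are optimal at fixed rate (Fejes Tóth [9]). Bouchitté, Jimenez and Mahadevan [10] conjectured that the quantization constant is unchanged under a Rényi entropy constraint of any order $\alpha<1$. For $d=r=2$, this was proved for $\alpha=1/2$ in [11] and for $\alpha\le0.583$ by Bourne and Cristoferi [12]. Our problem is the case $\alpha=1$.

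### New results

**Theorem 1 (high dimension).** For all $d\ge2$ and $r\ge2$,

$$\beta_{r,d}\ge-\gamma-\frac{10\log^2d}{d}.$$

For $0<r<2$, the same holds with $10$ replaced by a constant depending only on $r$. Consequently, by (1), (3) and Stirling's formula, for every fixed $r>0$,

$$\mathsf R_{r,d}=\frac12\log\frac{2\pi d}{r}-\gamma+O_r\Big(\frac{\log^2d}{d}\Big),\qquad C_{r,d}=\frac{\Gamma(1+r/d)}{V_d^{r/d}}\Big(1-O_r\Big(\frac{\log^2d}{d^2}\Big)\Big).$$

Together with [6], this proves the Conway–Sloane bound up to an error $O(\log^2d/d^2)$. It also shows that, for $r=2$, lattices are optimal among all quantizers to that precision.

Let $\mu$ be the mean of $|x|^r$ over the centred regular hexagon of inradius $1$, and put

$$\beta_r^{\rm hex}=\log\frac{\pi}{2\sqrt3}+\frac2r\log\mu .$$

**Theorem 2 (the plane).** For $1\le r\le4$ we have $\beta_{r,2}=\beta_r^{\rm hex}$. In particular,

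$$\mathsf R_{2,2}=\log\frac{5\pi e}{18\sqrt3}.$$

Rényi entropies of order $\alpha<1$ dominate Shannon entropy, and the hexagonal tiling has equal cells. So Theorem 2 also proves the conjecture of [10] for $d=2$, $1\le r\le4$ and all $\alpha<1$.

**Theorem 3.**

(a) Inequality (2) is strict for every $d\ge2$ and $r>0$.

(b) For fixed $d$, $\beta_{r,d}\to-1$ as $r\to0$.

(c) We have $\beta_{r,2}<\beta_r^{\rm hex}$ for all sufficiently small $r$ and for all sufficiently large $r$.

Thus the dependence on $r$ in Theorem 1, and some restriction on $r$ in Theorem 2, are necessary. Some restriction on the norm is also necessary, since cubes attain (2) for the maximum norm.

The constants are not optimized. For $r=2$, the explicit bound of Theorem 1 exceeds (2) for $d\ge1200$. The gap in Theorem 3(a) is not made explicit.

## 2. Reduction to geometry

The first lemma is standard.

**Lemma 4.** Let $U$ be uniform on a cube $Q$, and let $q$ take finitely many values. Then

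$$\beta_{r,d}\le H(q(U))+a\log\mathbb E|U-q(U)|^r+\log(V_d/|Q|).$$

*Proof.* By scaling, take $Q=[0,1)^d$. Quantize $X$ to $\varepsilon(\lfloor X/\varepsilon\rfloor+q(U_\varepsilon))$, where $U_\varepsilon$ is the fractional part of $X/\varepsilon$. As $\varepsilon\to0$, the law of $U_\varepsilon$ tends to that of $U$ in total variation. Also $H(\lfloor X/\varepsilon\rfloor)=h(X)-d\log\varepsilon+o(1)$, by Csiszár's lemma (see [1, Theorem 2 and Remark 1]). Subadditivity of entropy gives the claim. ∎

Consider a periodic partition with finitely many bounded cells per period. Restricting it to growing cubes gives

$$\beta_{r,d}\le\log V_d-\mathbb E\log|\text{cell}|+a\log\mathbb E|\text{error}|^r,\tag{4}$$

where $\mathbb E$ is the spatial average. In particular, $\beta_{r,2}\le\beta_r^{\rm hex}$.

For lower bounds we use a truncated form of the Lagrangian approach of [13]. Put

$$\psi(\rho)=a(\rho^r-1),\qquad\text{so that}\qquad\psi(\rho)\ge d\log\rho.$$

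A *configuration* is a cube $Q$ with a finite nonempty family of pairs $(c_i,t_i)\in\mathbb R^d\times\mathbb R$. For $M\in\mathbb R$, define

$$m(x)=\inf_i\{\psi(|x-c_i|)-t_i\},\qquad \lambda=\frac{V_d}{|Q|}\sum_ie^{t_i},\qquad L_M=\frac1{|Q|}\int_Q\min(M,m)\,dx+\lambda .$$

**Lemma 5.** If, for some $M$, every configuration satisfies $L_M\ge1+b$, then $\beta_{r,d}\ge b$.

*Proof.* By monotone limits, the hypothesis extends to empty and countable families.

Let $q$ have finite entropy and distortion at most $D=\varepsilon^r$. Let its codewords $c_i$ have probabilities $p_i>0$. On the event $q(X)=c_i$, set

$$W=\psi(|X-c_i|/\varepsilon)+\log\frac{V_d\varepsilon^df(X)}{p_i}.$$

Then

$$\mathbb EW\le H(q(X))-h(X)+a\log D+\log V_d,\qquad \mathbb Ee^{-W}\le C:=\frac1{V_d}\int e^{-\psi(|x|)}dx.$$

Write $[w]$ for $w$ clipped to $[-N,M]$, with $N$ large. The second bound gives $\mathbb EW\ge\mathbb E[W]-Ce^{-N}$.

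Tile space by cubes of side $T\varepsilon$, and let $\bar f$ be $f$ averaged over each cube. For fixed $T$, we have $\|f-\bar f\|_1\to0$ as $\varepsilon\to0$. Hence $\log(\bar f/f)(X)\to0$ in probability.

On each cube $Q$ where $\bar f>0$, define

$$m(x)=\inf_{c_i\in Q}\{\psi(|x-c_i|/\varepsilon)-t_i\},\qquad e^{t_i}=\frac{p_i}{V_d\varepsilon^d\bar f}.$$

After rescaling by $1/\varepsilon$, this family has $\lambda=\sum_{c_i\in Q}p_i/\mathbb P(X\in Q)$. Apply the hypothesis, multiply by $\mathbb P(X\in Q)$, and sum over the cubes. This gives $\int\bar f\,[m]\ge b$.

When $X$ and $q(X)$ lie in the same cube, $m(X)\le W+\log(\bar f/f)(X)$. Otherwise, either $|X-q(X)|>\sqrt T\varepsilon$, or $X$ is within $\sqrt T\varepsilon$ of the boundary of its cube. This has probability at most $T^{-r/2}+2d/\sqrt T+\|f-\bar f\|_1$. Therefore, uniformly in $q$,

$$\mathbb EW\ge b-(M+N)\big(T^{-r/2}+2d/\sqrt T\big)-Ce^{-N}-o(1).$$

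Let $\varepsilon\to0$, then $T\to\infty$, then $N\to\infty$. ∎

## 3. A Poisson bound for Gaussian half-spaces

Let $Z$ be a standard Gaussian vector in $\mathbb R^d$. Write $\phi$, $\Phi$ and $\bar\Phi=1-\Phi$ for the one-dimensional density, distribution function and tail. Define

$$\Psi(t)=\inf_{b\in\mathbb R}\int_{-\infty}^te^{bs}\phi(s)\,ds=\inf_{b\in\mathbb R}e^{b^2/2}\Phi(t-b)\le\Phi(t).$$

The next lemma is a one-sided version of Šidák's inequality. It is closely related to the centred product inequality of Milman, Nakamura and Tsuji as used by Mulgund [14], where the same exponential tilts appear. We give a direct proof, using a one-dimensional comparison in the style of Szarek and Werner [15].

**Lemma 6.** For finitely many unit vectors $u_i$ and numbers $t_i>0$,

$$\mathbb P(\langle Z,u_i\rangle\le t_i\text{ for all }i)\ge\prod_i\Psi(t_i).$$

*Proof.* Put $\mathcal P(K)=\inf_{y\in\mathbb R^d}\mathbb E\,1_K(Z)e^{\langle y,Z\rangle}$. Then $\mathcal P(K)\le\mathbb P(Z\in K)$ and $\mathcal P(\mathbb R^d)=1$. By induction and rotation, it suffices to prove

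$$\mathcal P(K\cap\{x_1\le t\})\ge\Psi(t)\,\mathcal P(K)$$

for $t>0$ and convex $K$ containing a neighbourhood of $0$.

Fix $y$ and let $g(s)=\mathbb E\,1_K(s,Z')e^{\langle y,(s,Z')\rangle}$, with $Z'$ standard Gaussian in $\mathbb R^{d-1}$. By Prékopa's theorem, $g$ is log-concave. It is positive near $0$, and $\int ge^{cs}\phi\ge\mathcal P(K)$ for every real $c$. We must show that

$$I:=\int_{-\infty}^tg\phi\ge\Psi(t)\,\mathcal P(K).$$

If $g(t)=0$, then $g$ vanishes on $[t,\infty)$, and the claim follows with $c=0$.

Otherwise, choose $\ell(s)=Ce^{bs}$ with $\ell(t)=g(t)$ and $\int_{-\infty}^t\ell\phi=I$. This is possible because, with $\ell(t)$ fixed, the integral decreases continuously from $\infty$ to $0$ as $b$ increases.

The set $\{g\ge\ell\}$ is an interval containing $t$ and some point to the left of $t$. Concavity of $\log(g/\ell)$ therefore gives $g\le\ell$ on $[t,\infty)$. Let $s_0$ be the left endpoint of the interval. If $s_0=-\infty$, then $g=\ell$ almost everywhere on $(-\infty,t]$. If $s_0$ is finite and $c\le0$, then $(g-\ell)(e^{cs}-e^{cs_0})\le0$ on $(-\infty,t]$. In both cases,

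$$\mathcal P(K)\le\int ge^{cs}\phi\le\int\ell e^{cs}\phi=Ce^{(b+c)^2/2}\qquad(c\le0).$$

If $b\ge0$, take $c=-b$ to get $I\ge C\Psi(t)\ge\mathcal P(K)\Psi(t)$. If $b<0$, take $c=0$ to get $I=Ce^{b^2/2}\Phi(t-b)\ge\mathcal P(K)\Phi(t)$. ∎

**Lemma 7.** For countably many unit vectors $u_i$ and arbitrary real $t_i$,

$$\mathbb P(\langle Z,u_i\rangle\le t_i\text{ for all }i)\ge\exp\Big(-\sum_i\bar\Phi(t_i)\Big)-44\sum_i\bar\Phi(4t_i/3).$$

*Proof.* It suffices to treat finite families. Since $44\bar\Phi(2)>1$, we may assume that every $t_i\ge3/2$.

Let $t\ge3/2$. The function $b\mapsto b^2/2+\log\Phi(t-b)$ is a log-Laplace transform, so it is strictly convex. Its derivative is negative at $0$ and positive at $1/2$. Its minimizer therefore satisfies

$$b=\phi(s)/\Phi(s),\qquad s:=t-b\ge1,$$

and $(\log\Psi)'(t)=b$.

We have $b\le sb\le\phi(1)/\Phi(1)<0.29$. Hence

$$\phi(t)=b\,\Phi(s)e^{-sb-b^2/2}\ge b/2.$$

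Using also $\bar\Phi(s)\le\phi(s)\le b$, we obtain

$$b-\phi(t)\le b\big(\bar\Phi(s)+tb\big)\le4(1+t)\phi(t)^2\le4\phi(4t/3).$$

The last step uses $(1+t)e^{-t^2/9}<2$. Since $\Psi(t)\to1$ as $t\to\infty$, integration over $[t,\infty)$ gives

$$-\log\Psi(t)\le\bar\Phi(t)+3\bar\Phi(4t/3).$$

Now apply Lemma 6 and the inequality $e^{-x-y}\ge e^{-x}-y$ for $x,y\ge0$. ∎

## 4. Proof of Theorem 1

We write a uniform point of a torus as another uniform point plus a small Gaussian step. Apart from a term common to all codewords, the squared distances are linear in the step, so Lemma 7 applies. The idea that invariance under Gaussian increments forces Poisson behaviour comes from competing particle systems [16]. A Poisson bound for antipodal families of spherical caps appears in [17].

Let $\sigma>0$ and define

$$J_\theta(y)=\mathbb E\big(y-\sigma^2d+\theta\sigma^2|Z|^2\big)_+^{d/2}.$$

**Lemma 8.** Let $\chi:\mathbb R\to\mathbb R$ be a concave increasing bijection with $\chi(\rho^2)\le\psi(\rho)$ for $\rho\ge0$. Suppose that $A\ge1$, $0<\delta\le1/e$, and, for all real $y$,

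$$J_1(y)\le Ae^{\chi(y)},\qquad44\,J_{9/16}(y)\le\delta Ae^{\chi(y)}.$$

Then $\beta_{r,d}\ge-\gamma-\log A-\delta\log(e/\delta)$.

*Proof.* Take a configuration and repeat it periodically, with $Q$ as fundamental domain. This can only decrease $m$. We keep $\lambda$ equal to its original value.

Let $U$ be uniform on $Q$ and independent of $Z$. Put

$$Y=U+\sigma Z,\qquad\xi=\sigma^2(|Z|^2-d),\qquad\tilde m=\inf_i\{\chi(|Y-c_i|^2-\xi)-t_i\}.$$

Modulo the period lattice, $Y$ is uniform and independent of $Z$. Also $\mathbb E\xi=0$, and $\min(M,\tilde m)$ is concave in $\xi$ for fixed $Y$. Jensen's inequality gives

$$L_M\ge\mathbb E\min(M,\tilde m)+\lambda.\tag{5}$$

Fix $u\in\mathbb R$, and set

$$x_i=U-c_i,\qquad y_i=\chi^{-1}(u+t_i),\qquad T_y(x)=\frac{|x|^2+\sigma^2d-y}{2\sigma|x|}.$$

We have $|Y-c_i|^2-\xi=|x_i|^2+2\sigma\langle Z,x_i\rangle+\sigma^2d$. So, given $U$, the event $\tilde m\ge u$ is the intersection of the half-spaces

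$$\langle Z,-x_i/|x_i|\rangle\le T_{y_i}(x_i).$$

Completing the square shows that

$$\bar\Phi\big(T_y(x)/\sqrt\theta\big)=\mathbb P\big(|x+\sqrt\theta\sigma Z|^2<y-\sigma^2d+\theta\sigma^2|Z|^2\big).$$

The integral of this over $x\in\mathbb R^d$ is $V_dJ_\theta(y)$. Put $v=A\lambda e^u$. Unfolding the periodic sums gives

$$\mathbb E\sum_i\bar\Phi(T_{y_i}(x_i))\le v,\qquad44\,\mathbb E\sum_i\bar\Phi\big(\tfrac43T_{y_i}(x_i)\big)\le\delta v.$$

Apply Lemma 7 given $U$, and then Jensen's inequality in $U$. This yields

$$\mathbb P(\tilde m\ge u)\ge e^{-v}-\delta v.\tag{6}$$

Let $E$ be a standard exponential variable and $G=\log(E/(A\lambda))$. Then $\mathbb P(G\ge u)=e^{-v}$ and $\mathbb EG=-\gamma-\log(A\lambda)$. Integrating tails in (6),

$$\mathbb E\min(M,G)-\mathbb E\min(M,\tilde m)\le\int_0^\infty\min(e^{-v},\delta v)\frac{dv}v\le\delta\log(e/\delta).$$

For the last step, split the integral at $v=\log(1/\delta)\ge1$.

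Put $\varepsilon_M=\mathbb E(\log E+1-M)_+$, which tends to $0$ as $M\to\infty$. For $\lambda\ge1/e$,

$$\mathbb E\min(M,G)\ge-\gamma-\log A-\log\lambda-\varepsilon_M.$$

For $\lambda\ge1/e$ use $\lambda-\log\lambda\ge1$. For $\lambda<1/e$ use that $G$ decreases in $\lambda$. In both cases (5) gives

$$L_M\ge1-\gamma-\log A-\delta\log(e/\delta)-\varepsilon_M.$$

Apply Lemma 5 and let $M\to\infty$. ∎

**Choice of parameters.** Take $\tau=5\log d$ and $\sigma^2=\tau/d^2$. Put

$$\ell_s(y)=\frac d2\Big(\log s+\frac ys-1\Big),\qquad B(w)=e^{-w/2}(1-w/d)^{-d/2}\quad(0\le w<d).$$

The function $B$ is increasing, and $0\le\log B(w)\le w^2/(4(d-w))$. For every $s>0$ and real $z$ we have $z_+^{d/2}\le e^{\ell_s(z)}$. The moment generating function of $|Z|^2$ then gives, for $0<\theta\le1$ and $s>\tau/d$,

$$J_\theta(y)\le e^{\ell_s(y)-\tau/(2s)}\Big(1-\frac{\theta\tau}{sd}\Big)^{-d/2}\le B(\tau/s)\,e^{-(1-\theta)\tau/(2s)}\,e^{\ell_s(y)}.\tag{7}$$

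For $\theta=9/16$, the factor $e^{-(1-\theta)\tau/(2s)}$ equals $d^{-35/(32s)}$.

**The case $r=2$.** For $2\le d\le1000$ we have $10\log^2d/d>1-\gamma$, so (2) already gives the claim.

For $d\ge1000$, take $\chi=\ell_1$, so that $\chi(\rho^2)=\psi(\rho)$. By (7), Lemma 8 applies with $A=B(\tau)$ and $\delta=24/d\ge44d^{-35/32}$. In this range,

$$\log A\le6.5\,\frac{\log^2d}d,\qquad\delta\log(e/\delta)\le\frac{24\log d}d\le3.5\,\frac{\log^2d}d.$$

This proves the claim.

**The case $r>2$.** Monotonicity of $L^r$ norms gives $R_{r,d}(D)\ge R_{2,d}(D^{2/r})$. Hence $\beta_{r,d}\ge\beta_{2,d}$.

**The case $0<r<2$.** By (2), we may assume that $d$ is large in terms of $r$. Let $s_0=e^{1-2/r}$ and $s_1=35/32$, and define

$$\chi(y)=\inf_{s\ge s_0}\big\{\ell_s(y)+1_{\{s>s_1\}}\log d\big\}.$$

For $y\le s_0$ this equals $\ell_{s_0}(y)$. For $y\ge s_0$,

$$\tfrac d2\log y\le\chi(y)\le\tfrac d2\log y+1_{\{y>s_1\}}\log d.$$

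As an infimum of increasing affine functions, $\chi$ is therefore a concave increasing bijection. The inequality $\chi(y)\le\psi(\sqrt y)$ holds in each of three ranges:

- On $[s_0,s_1]$, because $\psi(\rho)\ge d\log\rho$.
- On $(s_1,\infty)$, because there $\psi(\sqrt y)-\frac d2\log y\ge c_rd\ge\log d$, for some $c_r>0$.
- On $[0,s_0]$, because $\chi$ is affine, $y\mapsto\psi(\sqrt y)$ is concave, and $\chi(0)=-a=\psi(0)$.

By (7), Lemma 8 applies with $A=B(\tau/s_0)$ and $\delta=44/d$. The loss is $O_r(\log^2d/d)$. ∎

## 5. Proof of Theorem 2

As in [9, 11, 12], we use that the cells of a convex tiling have at most six sides on average. The difficulty in [11, 12] is the possible presence of very small cells. We avoid it by working with one sublevel set at a time, up to a fixed level. Codewords of very small weight then contribute nothing.

### 5.1 Unions of unequal discs

For $s,\rho>0$, let $e(s,\rho)=\frac14(s-\rho)^2$ if $s>\rho$. If $s\le\rho$, let $e(s,\rho)=\frac14\min\{(s-\rho)^2,\rho^2/2\}$.

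**Lemma 9.** Let $0<\omega<\pi/6$, $\alpha=\sqrt3\tan\omega$ and $\rho>0$. For any square $Q$ and finitely many discs $B_i$ of radii $\rho_i>0$,

$$\Big|Q\cap\bigcup_iB_i\Big|\le\alpha|Q|+\sum_i\big[(\pi-6\omega)\rho_i^2+e(\rho_i,\rho)\big].$$

*Proof.* Let $g(\theta)=\arctan(\alpha\tan\theta)$ on $[0,\pi/2)$. Then $g(\pi/6)=\omega$ and

$$g''(\theta)=\frac{\alpha(1-\alpha^2)\sin2\theta}{(1-(1-\alpha^2)\sin^2\theta)^2}\ge0.$$

*Step 1: one polygon.* We claim that, for a convex $n$-gon $P$ and a disc $B$ of radius $s$,

$$|B\cap P|\le\alpha|P|+s^2\big(\pi-ng(\pi/n)\big).\tag{8}$$

Projecting the centre of $B$ onto $P$ does not decrease $|B\cap P|$. By continuity, we may assume that the centre is interior to $P$.

Cut $P$ into triangles with apex at the centre and apex angles $2\theta_j$, so that $\sum_j\theta_j=\pi$. Consider one triangle, of height $h$, whose angle bisector makes an angle $\zeta$ with its altitude. The part within angle $\theta$ of the bisector has area

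$$\frac{h^2\sec^2\zeta\,\tan\theta}{1-\tan^2\zeta\tan^2\theta}.$$

For $\theta=g(\theta_j)$, this is at most $\alpha$ times the area of the whole triangle. The rest of the triangle meets $B$ within two sectors of total area $s^2(\theta_j-g(\theta_j))$. Summing and using the convexity of $g$ proves (8).

*Step 2: dependence on $n$.* We have

$$\big(g(\theta)/\theta\big)'=\int_0^1u\,g''(u\theta)\,du.$$

The function $g''$ increases on $[0,\pi/6]$, and $g''\ge g''(\pi/6)$ on $[\pi/6,\pi/3]$. So this derivative is at most its value at $\pi/6$ for $\theta\le\pi/6$, and at least that value for $\pi/6\le\theta\le\pi/3$. Thus $g(\theta)/\theta$ lies above its tangent at $\pi/6$ throughout $(0,\pi/3]$. For $n\ge3$, this says

$$ng(\pi/n)\ge6\omega+\nu\,(6/n-1),\qquad\nu=\frac{2\pi}{\sqrt3}\sin2\omega-6\omega.\tag{9}$$

As a function of $\omega\in[0,\pi/6]$, $\nu$ is concave and vanishes at both ends. Its maximum, at $\cos2\omega=3\sqrt3/(2\pi)$, is $0.248\ldots$. Hence $0\le\nu\le1/4$.

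*Step 3: summation.* Discard repeated discs. Divide $Q$ into the convex polygons $P_i$ on which $|x-c_i|^2-\rho_i^2$ is minimal, where $c_i$ is the centre of $B_i$. Within $P_i$, the union of the discs coincides with $B_i$. Discard polygons of zero area, and let $n_i$ be the number of sides of $P_i$.

At any vertex, the polygon angles are each less than $\pi$, and they sum to $2\pi$, $\pi$ or $\pi/2$. Their average is therefore at most $2\pi/3$. This gives $\sum_i(n_i-2)\le\frac23\sum_in_i$, that is, $\sum_i(1-n_i/6)\ge0$.

Sum (8) over the polygons, use (9), and add $\nu\rho^2\sum_i(1-n_i/6)\ge0$. Apart from $\alpha|P_i|+(\pi-6\omega)\rho_i^2$, the $i$th term is

$$\nu\big[\rho_i^2(1-6/n_i)+\rho^2(1-n_i/6)\big].$$

The bracket is at most $(\rho_i-\rho)^2$, by the AM–GM inequality. If $\rho_i\le\rho$, it is also nonpositive for $n_i\ge6$ and at most $\rho^2/2$ for $3\le n_i<6$. So the term is at most $e(\rho_i,\rho)$. The discarded discs contribute nonnegative terms to the stated bound. ∎

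### 5.2 Integration over levels

Put $p=1+2/r$, $v_1=(4/3)^{r/2}$, and

$$\bar v=\int_0^1(1+\alpha^2/3)^{r/2}d\alpha=\sqrt3\int_0^{\pi/6}\sec^{r+2}\omega\,d\omega,\qquad\kappa=p/\bar v.$$

Polar integration gives $\mu=2\bar v/(r+2)$, so $\kappa=a/\mu$. Define

$$F(t)=\frac6p\int_0^{\pi/6}(\sec^r\omega+t)_+^p\,d\omega,\qquad\mathcal E(t)=\int_1^{v_1}e\big((v+t)^{1/r},v^{1/r}\big)\,1_{\{v+t>0\}}\,dv.$$

Note that $F(0)=2\sqrt3/\kappa$.

**Lemma 10.** For $1\le r\le4$ and all real $t$, we have $F(t)+\mathcal E(t)\le F(0)e^{\kappa t}$.

We first deduce the theorem. Let $w(x)=\min_i(|x-c_i|^r-t_i)$. The set $\{w<v\}$ is a union of discs of radii $(v+t_i)_+^{1/r}$.

For $v\le1$, bound its area by the sum of the areas of the discs, and set $\omega(v)=0$. For $1<v<v_1$, apply Lemma 9 with $\rho=v^{1/r}=\sec\omega(v)$. By Fubini's theorem,

$$\int_1^{v_1}\sqrt3\tan\omega(v)\,dv=v_1-\bar v,\qquad\int_{-\infty}^{v_1}(\pi-6\omega(v))(v+t)_+^{2/r}dv=F(t).$$

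Integrating the area bounds over $v<v_1$ therefore gives

$$\int_Q(v_1-w)_+\le(v_1-\bar v)|Q|+\sum_i\big(F(t_i)+\mathcal E(t_i)\big).$$

By Lemma 10,

$$\frac\kappa{|Q|}\int_Q\min(v_1,w)+\frac{2\sqrt3}{|Q|}\sum_ie^{\kappa t_i}\ge\kappa\bar v=1+a.\tag{10}$$

Now take any configuration, with weights $t_i'$. Dilate it by $\mu^{1/r}$, and put $t_i=(t_i'+\beta_r^{\rm hex})/\kappa$. Its function $m$ becomes $\kappa w-a+\beta_r^{\rm hex}$, and its $\lambda$ is the second term of (10).

So $L_M\ge1+\beta_r^{\rm hex}$ for $M=\kappa v_1-a+\beta_r^{\rm hex}$. Lemma 5 and (4) give $\beta_{r,2}=\beta_r^{\rm hex}$. For $r=2$ we have $\mu=5/9$, and (1) gives the stated value. ∎

### 5.3 Proof of Lemma 10

Let $\omega$ have density $\sqrt3\sec^{r+2}\omega/\bar v$ on $[0,\pi/6]$. Put $Y=\bar v\cos^r\omega$ and $x=t/\bar v$. Then

$$\mathbb EY=1,\qquad\bar v/v_1\le Y\le\bar v,\qquad F(t)=F(0)\,\mathbb E(1+xY)_+^p.$$

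Write $\mathcal E^*=\mathcal E(t)/(2\sqrt3\,\bar v)$. Since $r\ge1$, we have $|z^{1/r}-1|\le|z-1|$ for $z\ge0$. Hence

$$\mathcal E^*\le\frac{\bar v\,I}{8\sqrt3}\,x^2,\qquad I=\int_1^{v_1}v^{2/r-2}dv=\int_1^{4/3}\frac r2s^{-r/2}ds.$$

For $t\le0$, the integrand of $\mathcal E$ is also at most $v^{2/r}/8\le1/6$. So $\mathcal E(t)\le(v_1+t)_+/6$ for such $t$.

Each of $\bar v$, $v_1/\bar v$ and $I$ increases with $r$ on $[1,4]$. Evaluating them at $r=2$ and $r=4$ gives

$$\mathcal E^*\le cx^2\quad(x\in\mathbb R),\qquad\mathcal E^*\le0.0482\,(\Lambda+x)_+\quad(x\le0),\tag{11}$$

with the constants in the table. The variance bounds use $\operatorname{Var}Y\le(\max Y-1)(1-\min Y)$. The integer $k$ is chosen so that $k\ge p$.

| Range | $k$ | $\Lambda$ | $Y$ lies in | $\operatorname{Var}Y\le$ | $c$ |
|---|---|---|---|---|---|
| $1\le r\le2$ | $3$ | $6/5$ | $[5/6,\,10/9]$ | $1/54$ | $0.0231$ |
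| $2\le r\le4$ | $2$ | $10/7$ | $[7/10,\,56/45]$ | $11/150$ | $0.045$ |

Pairs of numbers below refer to the two rows, in this order.

Let $N=(\mathbb E(1+xY)_+^k)^{1/k}$. Since $\mathbb E(1+xY)_+^p\le N^p$, it suffices to prove

$$\int_N^{e^x}s^{p-1}ds\ge\mathcal E^*.\tag{12}$$

For $x\ge-4/5$ we have $1+xY\ge0$. Expanding about $Y=1$ gives

$$N^k\le(1+x)^k+\Delta x^2,\qquad\Delta=\frac{3+3x+|x|/6}{54}\ \text{ or }\ \frac{11}{150}.\tag{13}$$

*The case $x\ge0$.* By (13), $1\le N\le1+x+x^2/10$. The left side of (12) is at least $e^x-N\ge0.4x^2$, which suffices by (11).

For $x<0$ it is enough to show

$$e^{kx}\ge N^k+k\mathcal E^*.\tag{14}$$

Indeed, (14) gives $N\le e^x\le1$, and $s^{p-1}\ge s^{k-1}$ on $[0,1]$.

*The case $-4/5\le x<0$.* The function

$$\frac{e^{kx}-(1+x)^k}{x^2}=\frac{e^x-1-x}{x^2}\sum_{j=0}^{k-1}e^{jx}(1+x)^{k-1-j}$$

is a product of positive increasing functions. Its value at $-4/5$ exceeds $0.129$ or $0.252$. Meanwhile $\Delta+kc$ is at most $0.125$ or $0.164$. This proves (14).

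*The case $x<-4/5$.* The function $N^k$ is convex in $x$ and vanishes for $x\le-\Lambda$. By (13), its value at $-4/5$ is at most $0.017$ or $0.087$. Bounding it by its chord and using (11), we get

$$N^k+k\mathcal E^*\le C(\Lambda+x)_+,\qquad C=0.19\ \text{ or }\ 0.24.$$

On the other hand, $e^z\ge ez$ gives $e^{kx}\ge ke^{1-k\Lambda}(\Lambda+x)_+$. The coefficient $ke^{1-k\Lambda}$ exceeds $0.22$ or $0.31$. This proves (14). ∎

## 6. Proof of Theorem 3

**(a)** Put $t_*=a\log(1+1/a)$ and $M_0=1-t_*$. By Lemma 5, it suffices to show that $\inf L_{M_0+1}>M_0$, where the infimum is over all configurations.

Let $g_i(x)=(M_0+t_i-\psi(|x-c_i|))_+$. Polar integration gives

$$\int g_i=V_de^{t_*}\Big(1+\frac{t_i-t_*}{a+1}\Big)_+^{a+1}\le V_de^{t_i}.\tag{15}$$

Repeat the configuration periodically, and write $\langle\cdot\rangle$ for spatial averages. Then

$$L_{M_0+1}-M_0\ge\big\langle\min(1,(m-M_0)_+)\big\rangle+\Big\langle\sum_ig_i-\max_ig_i\Big\rangle+\frac1{|Q|}\sum_{\text{one period}}\Big(V_de^{t_i}-\int g_i\Big).$$

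All three terms are nonnegative. Suppose that they all tend to zero along a sequence of configurations. Fix a small $\eta>0$, and call $i$ *good* if $|t_i-t_*|\le\eta$. Define $\rho_\pm$ by $\psi(\rho_+)=1+2\eta$ and $\psi(\rho_-)=1-3\eta$.

By the third term and (15), the sum of $e^{t_i}$ over the bad indices of one period is $o(|Q|)$.

By the first term, the balls $\{\psi(|x-c_i|)-t_i\le M_0+\eta\}$ cover a fraction $1-o(1)$ of space. Each has volume at most $V_de^{M_0+\eta+t_i}$, so the bad balls are negligible. The good balls have radius at most $\rho_+$. Hence the good centres have number density at least $(1-o(1))/(V_d\rho_+^d)$.

If two good centres are closer than $2\rho_-$, both of their functions $g_i$ are at least $\eta$ on a ball of fixed radius about the midpoint. Wherever $n\ge2$ of the functions are at least $\eta$, we have $\sum g_i-\max g_i\ge n\eta/2$. By the second term, the good centres that have such a close good neighbour therefore have density $o(1)$.

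Deleting them leaves a packing of balls of radius $\rho_-$ with density at least $(\rho_-/\rho_+)^d-o(1)$. As $\eta\to0$, the ratio $\rho_-/\rho_+$ tends to $1$. This is impossible, because the packing density of congruent balls is less than $1$ for $d\ge2$ [18].

**(b)** By Vitali's covering theorem, finitely many disjoint balls fill the unit cube up to a set of arbitrarily small volume $\eta$. Map each ball to its centre, and map the remainder to one point of the cube.

As $r\to0$, the quantity $a\log\mathbb E|\text{error}|^r$ tends to $d\,\mathbb E\log|\text{error}|$. On each ball $B$, the mean of $\log(V_d|\text{error}|^d/|B|)$ is $-1$. Lemma 4 gives

$$\limsup_{r\to0}\beta_{r,d}\le-1+O_d\big(\eta\log(1/\eta)\big).$$

Let $\eta\to0$. The matching lower bound is (2).

**(c)** Let $x$ be uniform on the hexagon of inradius $1$. By Jensen's inequality and strict comparison with the disc of the same area,

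$$\beta_r^{\rm hex}\ge\log\frac\pi{2\sqrt3}+2\,\mathbb E\log|x|>-1.$$

The middle expression does not depend on $r$, so (b) settles small $r$.

For large $r$, take the tiling by regular hexagons of circumradius $1$ and area $A$, and colour it properly with three colours. Enlarge each hexagon of the first colour to its circumscribed disc, at the expense of its neighbours. These discs are disjoint. Keep all the codewords.

Every error is still at most $1$. The three cells of a period have unequal areas with sum $3A$. By strict convexity of $s\log s$, we get $\mathbb E\log|\text{cell}|=\log A+\eta$, with $\eta>0$ independent of $r$. By (4), $\beta_{r,2}\le\log(\pi/A)-\eta$ for all $r$. But $\beta_r^{\rm hex}\to\log(\pi/A)$ as $r\to\infty$. ∎
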